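# On Wasserstein alignment in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given two weighted clouds of $n$ points in $\mathbb R^d$, the Wasserstein alignment problem asks for the orthogonal transformation that brings the first closest to the second in transport distance. The problem is nonconvex, and the known algorithms with a multiplicative guarantee take time $n^{\Omega(d)}$. We show that the exponent need not grow with the dimension. For the $1$-Wasserstein distance, every fixed $d$ and every $\varepsilon>0$, we give a randomized algorithm that runs in time $O(n\eta^{-\varepsilon})$ and finds an alignment whose cost is at most $\log^{O(1)}(1/\eta)$ times the global optimum, plus $\eta$. No genericity, separation or initialization is assumed. For uniform measures with polynomially bounded integer coordinates, this is a polylogarithmic approximation in time $O(n^{1+\varepsilon})$. We also show that, under the Gap Exponential Time Hypothesis, a ratio close to one requires time $n^{\Omega(d)}$ on such inputs. The main tool is a noise-tolerant version, for compact matrix groups, of the coset algorithms of computational group theory.

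## 1. Introduction

To compare two point clouds recorded in different coordinate systems, one must find a change of coordinates and a correspondence at the same time. Pal, Sen and Wong [24] study this task as the *Wasserstein alignment problem*. Their first open question asks for an efficient method for empirical measures that does not discretize the whole family of transformations. We take up this question for orthogonal transformations. The data are:

- a closed subgroup $G$ of the orthogonal group $O(d)$, such as $O(d)$ or $SO(d)$;
- probability measures $\mu$ and $\nu$ on $\mathbb R^d$, each with at most $n$ atoms.

With $\mathbb W_p$ denoting the $p$-Wasserstein distance, the problem is

$$\mathbb W_p^G(\mu,\nu):=\min_{g\in G}\mathbb W_p(g_\#\mu,\nu).\tag{1.1}$$

The following examples summarize what is known about solving (1.1) globally.

**Example 1.1 (Procrustes–Wasserstein problem).** For $p=2$, the usual methods alternate between the coupling and the matrix [1, 17], and they can stop at local minima. In the plane with uniform weights, an exact algorithm using $O(n^5)$ operations was found recently [5]. In dimension $d$, a grid search with additive error $\eta$ solves about $\eta^{-d(d-1)/2}$ transport problems.

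**Example 1.2 (Earth mover's distance under rigid motions).** The case $p=1$ goes back to Cohen and Guibas [13]. Cabello, Giannopoulos, Knauer and Rote [11] gave a $(2+\varepsilon)$-approximation in the plane. In dimension $d$, Klein and Veltkamp [21] obtained a ratio $O(2^d)$, and Ding and Xu [14] obtained $1+\varepsilon$. Both algorithms enumerate $n^{\Theta(d)}$ partial correspondences. Conditional lower bounds of the form $n^{\Omega(d)}$ are known for partial matching [10], and for exact optimization over translations with $\ell_1$ or $\ell_\infty$ ground cost [8].

**Example 1.3 (Congruence testing).** Deciding whether (1.1) vanishes is the congruence problem. It can be solved in time $O(n\log n)$ for $d\le4$ [20], in time $O(n^{\lceil d/3\rceil}\log n)$ in general [7], and in polynomial time with an exponent independent of $d$ [2, 16]. These methods rely on exact coincidences and give no guarantee for noisy data.

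In this paper we show that (1.1), with $p=1$, can be approximated in almost linear time in every fixed dimension.

**Assumption 1.4.** We work under the following conditions:

1. The dimension $d$ and the group $G$ are fixed.
2. The measures $\mu$ and $\nu$ are supported in the unit ball.
3. We use the real RAM of computational geometry, with access to uniform random numbers. A semialgebraic set of bounded description complexity can be tested for emptiness, and a point of it selected, in constant time (see [4]).

Compact matrix groups are real algebraic, so the third condition applies to $G$. The following is our main result. It is proved in Section 3.

**Theorem 1.5 (Alignment in almost linear time).** *Under Assumption 1.4, for every $\varepsilon>0$ there are a constant $C=C(G,\varepsilon)$ and a randomized algorithm with the following property. Given $\mu$, $\nu$ and $\eta\in(0,1/2)$, it runs in time $Cn\eta^{-\varepsilon}$ and returns $g\in G$ such that, with probability at least $1-\eta$,*

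$$\mathbb W_1(g_\#\mu,\nu)\le C\log^C(1/\eta)\;\mathbb W_1^G(\mu,\nu)+\eta .$$

For inputs of polynomial precision, the additive term can be removed.

**Corollary 1.6 (Multiplicative guarantee).** *Fix $d$, $B$ and $\varepsilon>0$, and let $G=O(d)$. Let $\mu$ and $\nu$ be uniform measures on $n$ points of $\mathbb Z^d\cap[-n^B,n^B]^d$. In time $O(n^{1+\varepsilon})$ one can find $g\in G$ such that, with probability at least $1-1/n$,*

$$\mathbb W_1(g_\#\mu,\nu)\le(\log n)^{O(1)}\,\mathbb W_1^G(\mu,\nu).$$

Some loss in the ratio is necessary for an exponent that does not depend on $d$. The hypotheses in the next statement are recalled in Section 4, where it is proved.

**Theorem 1.7 (Lower bound).** *Fix $p\in[1,\infty)$, let $G=O(d)$, and consider uniform measures on $n$ points with $O(\log n)$-bit coordinates.*

1. *Under ETH, there is $c>0$ such that, for all large $d$, no algorithm finds a $(1+\gamma)$-approximate minimizer of (1.1) in time $n^{cd}\,\mathrm{poly}(1/\gamma)$, where $\gamma$ is part of the input.*
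2. *Under Gap-ETH, there are $c,\gamma_0>0$ such that, for all large $d$, no algorithm finds a $(1+\gamma_0)$-approximate minimizer in time $O(n^{cd})$.*

**Remark 1.8 (Scope).** Translations can be included by centering both measures. This loses a factor of at most two, because $\mathbb W_1$ bounds the distance between the means. Isometric embeddings of a lower-dimensional space, as in the upward problem of [24], are included by padding with zeros. Theorem 1.5 concerns $p=1$ only. Its constants are very large, and we make no claim of practical efficiency.

**Remark 1.9 (Discussion).** If $g_1,g_2,g_3$ are good alignments, then so is $g_1g_2^{-1}g_3$, up to a factor of three. The good alignments therefore form an approximate coset. The same is true of the motions that carry a small window of $\mu$ onto a given window of $\nu$. Such a set may be far too large to list. We show that it can be stored through few generators, and that such sets can be intersected quickly. We then pass from small windows to large ones. The running time is almost linear because only polylogarithmically many windows of $\mu$ are ever used.

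The recursion is modeled on Luks's isomorphism algorithm [22], and Section 2 adapts the Schreier generators and sifting procedure of Sims [25]. Those methods concern exact subgroups of finite groups. As in [6], we limit the growth of errors by eliminating in a bounded number of large steps. Our termination argument is a metric form of the cube argument in [3]. For torus actions, approximate orbit problems have been related to lattice problems in [9].

**Remark 1.10 (The convex relaxation).** The route proposed in [24] makes the transformation random and independent of the source point, and it is asserted there that this does not change the optimal value. That assertion is false in general, and we do not use it. Take $G=\{\pm1\}$, $\mu=\delta_1$ and $\nu=\frac12(\delta_1+\delta_{-1})$. A uniformly random sign carries $\mu$ to $\nu$, so the relaxation has value $0$, whereas $\mathbb W_1^G(\mu,\nu)=1$. The argument in [24] reweights the law of the transformation, which can change the target marginal.

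### 1.1. Open questions

Does Theorem 1.5 hold for $p=2$? Since $\mathbb W_1\le\mathbb W_2$, Markov's inequality shows that our alignment matches all but a fraction $\beta$ of the mass within distance $(C\log^C(1/\eta)\,\mathbb W_2^G+\eta)/\beta$. We do not know how to control the remaining mass, because we lack a counterpart of Lemma 3.1 for $p>1$.

Can the polylogarithmic ratio be replaced by a constant depending on $d$? Theorem 1.7 does not exclude this. It would also be interesting to replace the factor $\eta^{-\varepsilon}$ in the running time by a power of $\log(1/\eta)$.

## 2. Approximate cosets

This section contains the group-theoretic part of the algorithm. In Section 2.1 we describe approximate cosets by generators, and in Section 2.2 we intersect them.

Fix an integer $k\ge d+5$, to be chosen at the end, and set

$$\xi=\eta^{d+5},\qquad R=\xi^{-1/k}\le\eta^{-1},\qquad \ell=\log(1/\xi).$$

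A *constant* may depend on $G$ and $k$, and $C$ denotes a constant that may change from line to line. In contrast, **the exponent in $R^{O(1)}$ depends only on $d$.** We say that something is computed *quickly* if it takes time $R^{O(1)}$. Until the proof of Theorem 1.5 we assume that $\eta$ is smaller than a suitable constant. Then each quantity of the form $C$ or $\ell^C$ that occurs below is at most $R/2$.

### 2.1. Basic properties

Let $H$ be $G$ or $G\times G$, with the distance given by the Frobenius norm $\|\cdot\|$. This distance is invariant under left and right multiplication. We call a set *small* if it has at most $R^{3d^2}$ elements. By volume comparison, a $\theta$-separated subset of $H$ of diameter at most $CR\theta$ has at most $CR^{2d^2}$ elements.

**Definition 2.1 (Generated set).** A *word* of length $m$ in $X\subset H$ is a product

$$x_1x_2^{-1}x_3\cdots x_{m-1}^{-1}x_m,$$

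where $m$ is odd and $x_i\in X$. We write $\langle X\rangle_L$ for the set of elements of $H$ within distance $L\xi$ of a word in $X$ of length at most $L$. We abbreviate $\langle X\rangle:=\langle X\rangle_{2k+1}$.

The empty set generates the empty set. A word can be lengthened by prefixing $xx^{-1}$. Substituting words into a word gives a word, so

$$Y\subset\langle X\rangle_M\quad\Longrightarrow\quad\langle Y\rangle_L\subset\langle X\rangle_{2LM}.\tag{2.1}$$

**Lemma 2.2 (Thinning).** *Given a finite $U\subset H$, one can compute in time $(1+|U|)R^{O(1)}$ a small set $V\subset\langle U\rangle_C$ with $U\subset\langle V\rangle$.*

*Proof.* We may assume that $U$ contains an element $o$. Let $U_0=U$. For $j=1,\dots,k$, greedily choose a maximal $R^{-j}$-separated subset $T_j$ of $U_{j-1}$. Assign to each $u\in U_{j-1}$ an element $t(u)\in T_j$ within distance $R^{-j}$, and put

$$U_j=\{u\,t(u)^{-1}o:u\in U_{j-1}\}.$$

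Every element of $U_j$ is within $R^{-j}$ of $o$ and is a word in $U$ of length at most $3^j$. Hence $V=\{o\}\cup T_1\cup\dots\cup T_k$ is small and lies in $\langle U\rangle_C$. Reversing the steps writes each $u\in U$ as $u_ko^{-1}t_k\cdots o^{-1}t_1$, with $t_j\in T_j$ and $\|u_k-o\|\le\xi$. ∎

The same procedure applies to sets that can only be searched. Let $X_1\subset X_2\subset\dots\subset G$ satisfy $\langle X_M\rangle_L\subset X_{2LM}$. We call this family *searchable* if, for every constant $M$, there are a constant $M'$ and a quick routine with the following properties. Given $c\in G$ and $\theta\ge\xi$:

- the routine returns either nothing or an element of $X_{M'}$ within $M'\theta$ of $c$;
- it returns an element whenever $X_M$ has a point within $\theta$ of $c$.

**Lemma 2.3 (Generators).** *For a searchable family and a constant $M$, one can quickly compute a small $U\subset X_C$ with $X_M\subset\langle U\rangle$.*

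*In particular, if $X\subset G$ is semialgebraic of bounded complexity, one can quickly compute a small $U\subset\langle X\rangle_C$ with $X\subset\langle U\rangle$.*

*Proof.* Search a ball that contains $G$. If nothing is returned, then $X_M$ is empty and we take $U=\emptyset$. Otherwise let $o$ be the answer.

We construct constants $M_j$ and sets $T_j$ such that every $g_0\in X_M$ starts a sequence with

$$g_j\in X_{M_j},\qquad\|g_j-o\|\le M_jR^{-j}\qquad(0\le j\le k).$$

For $j=0$ it suffices to take $M_0$ large. Given $M_{j-1}$, cover the ball of radius $M_{j-1}R^{1-j}$ about $o$ in $G$ by $CR^{d^2}$ balls of radius $R^{-j}$. Their centers are found by selecting a point of $G$ in each cell of a grid. Search each ball with parameter $M_{j-1}$, and let $T_j$ be the set of answers.

One of these balls contains $g_{j-1}$, so some $t_j\in T_j$ is within $CR^{-j}$ of $g_{j-1}$. Then $g_j=g_{j-1}t_j^{-1}o$ has the required properties for a constant $M_j$ independent of $g_0$.

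Let $T_0$ be a $\xi$-net, of constant size, of the ball of radius $M_k\xi$ about $o$ in $G$. The set $U=\{o\}\cup T_0\cup\dots\cup T_k$ is small and lies in $X_C$. Moreover,

$$g_0=g_ko^{-1}t_k\cdots o^{-1}t_1\in\langle U\rangle .$$

For the last assertion take $X_M=\langle X\rangle_M$. For constant $M$ this set is again semialgebraic of bounded complexity, so the family is searchable. ∎

Note that the word length $2k+1$ in the conclusion does not depend on $M$. This keeps word lengths from growing under repeated intersections.

### 2.2. Intersections

Let $\pi:G\times G\to G$ be either $\pi(a,b)=ab^{-1}$ or $\pi(a,b)=a$. In both cases the pseudometric $D(g,g')=\|\pi(g)-\pi(g')\|$ is left invariant. Fix $c\in G$ and put $\phi(g)=\|\pi(g)-c\|$. The function $\phi$ is $2$-Lipschitz. Since $D(g_1g_2^{-1}g_3,g_1)=D(g_3,g_2)$, we also have

$$\phi(g_1g_2^{-1}g_3)\le\phi(g_1)+\phi(g_2)+\phi(g_3).\tag{2.2}$$

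In particular, if $\theta\ge\xi$ and $\phi\le\theta$ on $U$, then $\phi\le3L\theta$ on $\langle U\rangle_L$.

**Lemma 2.4 (Narrowing).** *Let $U\subset G\times G$ be small, let $L$ be a constant, and let $\theta\ge\xi$. One can quickly compute a small $V\subset\langle U\rangle_C$ such that $\phi\le C\theta$ on $V$ and*

$$\{g\in\langle U\rangle_L:\phi(g)\le\theta\}\subset\langle V\rangle_C.$$

*Proof.* It suffices to treat the case where $\phi\le CR\theta$ on $U$. Indeed, $\phi\le2\sqrt d\le CR^k\theta$ everywhere, so we may apply that case successively with $R^{k-1}\theta,\dots,R\theta,\theta$ in place of $\theta$.

Let $T_0=U$. For $i=1,\dots,L$, let $T_i$ be a maximal subset of $UU^{-1}T_{i-1}$ that is $\theta$-separated for $D$. By (2.2), $\phi\le CR\theta$ on $T_i$, so $|T_i|\le CR^{d^2}$. Write each $v\in UU^{-1}T_{i-1}$ as $v=ts$, where $t\in T_i$ and $D(v,t)\le\theta$. Let $S$ consist of the identity and all the factors $s$ obtained in this way. By left invariance, $D(s,1)\le\theta$ on $S$. Put

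$$V'=\{ts:\ t\in T_L,\ \phi(t)\le4L\theta,\ s\in S\}.$$

This set is computed quickly. Its elements are words in $U$ of bounded length, and $\phi\le5L\theta$ on it.

Let $g\in\langle U\rangle_L$ satisfy $\phi(g)\le\theta$. Then $g$ is within $L\xi$ of a product $w_L\cdots w_1t_0$ with $w_i\in UU^{-1}$ and $t_0\in U$. Rewriting $w_it_{i-1}=t_is_i$ for $i=1,\dots,L$ gives

$$w_L\cdots w_1t_0=t_Ls_L\cdots s_1=(t_Ls_L)\,t_L^{-1}\,(t_Ls_{L-1})\,t_L^{-1}\cdots(t_Ls_1).$$

Moreover, $\phi(t_L)\le\theta+2L\xi+L\theta\le4L\theta$. Hence $g\in\langle V'\rangle_{2L}$. We obtain $V$ by thinning $V'$, and the conclusions follow from (2.1) and (2.2). ∎

**Proposition 2.5 (Intersection).** *Let $1\le m\le R$, and let $U_1,\dots,U_m\subset G$ have size $R^{O(1)}$. One can quickly compute a small set $Z$ such that*

$$\bigcap_{i=1}^m\langle U_i\rangle\subset\langle Z\rangle,\qquad Z\subset\bigcap_{i=1}^m\langle U_i\rangle_{(2m)^C}.$$

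*Proof.* First let $m=2$. By Lemma 2.3, it is enough to show that the family $X_M=\langle U_1\rangle_M\cap\langle U_2\rangle_M$ is searchable. Given $M$, $c$ and $\theta$, perform the following steps.

1. Thin $U_1\times U_2$.
2. Apply Lemma 2.4 with $\pi(a,b)=ab^{-1}$, center $I$ and radius $\xi$.
3. Apply Lemma 2.4 to the result with $\pi(a,b)=a$, center $c$ and radius $\theta$.

If $g\in X_M$, then lengthening its two words to the same length shows that $(g,g)\in\langle U_1\times U_2\rangle_{2M}$. Suppose also that $\|g-c\|\le\theta$. With suitable constants $L$ in steps 2 and 3, the pair $(g,g)$ remains in the generated set throughout. The final set is therefore nonempty.

Conversely, every $(a,b)$ in the final set satisfies $a\in\langle U_1\rangle_C$, $b\in\langle U_2\rangle_C$ and $\|a-c\|\le C\theta$. By (2.2) it also satisfies $\|a-b\|\le C\xi$. Thus $a\in X_C$, and we may return $a$.

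For $m=1$, use two copies of $U_1$. For $m>2$, intersect in pairs along a balanced binary tree. The first inclusion is preserved at every node. By (2.1), the subscript in the second inclusion grows by a constant factor at each of the $\lceil\log_2m\rceil$ levels. ∎

## 3. The alignment algorithm

We first replace $\mathbb W_1$ by integrals of local quantities. We then compute approximate cosets for windows of increasing size, and deduce Theorem 1.5 and Corollary 1.6.

### 3.1. A multiscale comparison

Let $\kappa$ be the probability density proportional to $(1-|x|^2)_+^{k+2}$, and let $\kappa_s=s^{-d}\kappa(\cdot/s)$. For $s\in\mathcal S:=\{1,\frac12,\frac14,\dots\}\cap[\eta,1]$, define

$$f_s=s^d\,\mu*\kappa_s,\qquad h_s=s^d\,\nu*\kappa_s,\qquad\Delta_s(g)=s^{1-d}\int|f_s-h_s\circ g|\,dx .$$

The next lemma is a rotation-invariant form of a standard comparison [12, 19].

**Lemma 3.1.** *For every $g\in G$,*

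$$C^{-1}\max_{s\in\mathcal S}\Delta_s(g)\le\mathbb W_1(g_\#\mu,\nu)\le4\eta+C\sum_{s\in\mathcal S}\Delta_s(g).$$

*Proof.* Let $\sigma=\mu-(g^{-1})_\#\nu$. Since $\kappa$ is radial, $\Delta_s(g)=s\|\sigma*\kappa_s\|_1$. The first inequality follows by integrating the bound $\|\kappa_s(\cdot-x)-\kappa_s(\cdot-y)\|_1\le C|x-y|/s$ against an optimal coupling.

Let $\|\cdot\|_*$ be the Kantorovich–Rubinstein norm, so that $\|\sigma\|_*=\mathbb W_1(g_\#\mu,\nu)$. Every signed measure $\alpha$ satisfies $\|\alpha-\alpha*\kappa_t\|_*\le t\,|\alpha|(\mathbb R^d)$. Inserting $\sigma*\kappa_s*\kappa_{2s}$ gives

$$\|\sigma*\kappa_s-\sigma*\kappa_{2s}\|_*\le2\Delta_s(g)+\tfrac12\Delta_{2s}(g).$$

At the smallest scale, $\|\sigma-\sigma*\kappa_s\|_*\le4\eta$. At the largest scale, $\|\sigma*\kappa_1\|_*\le2\Delta_1(g)$, since $\sigma*\kappa_1$ has mass zero and is supported in $B(0,2)$. Summing these bounds proves the second inequality. ∎

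### 3.2. Local matches

Fix $s\in\mathcal S$ and write $f=f_s$ and $h=h_s$. These functions are supported in $B(0,2)$, and their derivatives of order $j\le k+1$ are bounded by $Cs^{-j}$. Hence we may choose $\zeta=C\xi/s\ge\xi$ such that $|u\circ g-u\circ g'|\le\zeta\|g-g'\|/\xi$ for $u\in\{f,h\}$ and $g,g'\in G$.

For $u,v\in\{f,h\}$ and a ball $B$, define the local error

$$E_{u,v}(g;B)=\int_B\big(|u-v\circ g|+\zeta\big)\,dx .$$

The term $\zeta$ turns small perturbations into multiplicative errors:

$$\|g-g'\|\le L\xi\quad\Longrightarrow\quad E_{u,v}(g';B)\le(1+L)\,E_{u,v}(g;B).\tag{3.1}$$

On a ball of radius at most $4s/R$, each function $u\circ g$ differs from its Taylor polynomial of degree $k$ at the center by at most

$$CR^{-k-1}\le\zeta/4.\tag{3.2}$$

Call $r$ *admissible* if $r=2R^{-j}$ for an integer $j\ge0$ and $r>s/R^2$. There are at most $k$ admissible radii. For such a radius we always write $a=r/R$. All base points below lie in $B(0,20)$, and $a>s/R^3\ge20\xi$.

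**Definition 3.2 (Match).** Fix an admissible $r$ and a threshold $\tau>0$, and let $1\le\lambda\le R/2$. An element $g\in G$ is a *$\lambda$-match* from $(u,x)$ to $(v,y)$, at level $(r,\tau)$, if

$$|gx-y|\le\lambda a\qquad\text{and}\qquad E_{u,v}\big(g;B(x,2r-\lambda a)\big)\le\lambda\tau .$$

The conditions become weaker as $\lambda$ increases, and the ball always contains $B(x,3r/2)$.

**Lemma 3.3.** *At a fixed level, the following hold as long as all parameters are at most $R/2$.*

1. *A $\lambda$-match followed by a $\lambda'$-match is a $(\lambda+\lambda')$-match.*
2. *The inverse of a $\lambda$-match is a $2\lambda$-match.*
3. *An element within $L\xi$ of a $\lambda$-match is a $(1+L)\lambda$-match.*
4. *If $U$ consists of $\lambda$-matches from $(u,x)$ to $(v,y)$, then $\langle U\rangle_L$ consists of $4L^2\lambda$-matches from $(u,x)$ to $(v,y)$.*

*The same rules hold for the condition $|gx-y|\le\lambda a$ alone.*

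*Proof.* A $\lambda$-match maps $B(x,2r-(\lambda+\lambda')a)$ into $B(y,2r-\lambda'a)$. Its inverse maps $B(y,2r-2\lambda a)$ into $B(x,2r-\lambda a)$. Parts 1 and 2 now follow from the triangle inequality and the invariance of Lebesgue measure. Part 3 follows from (3.1) and $|x|\xi\le a$. Part 4 combines the first three. ∎

Let $Y_r$ be the part of the grid $(a/\sqrt d)\mathbb Z^d$ in $B(0,20)$. For $y\in Y_r$, let $n_y$ be the number of atoms of $\nu$ within distance $4r+s$ of $y$. Call $y$ *occupied* if $n_y>0$. Each atom is counted by $R^{O(1)}$ grid points, so

$$\sum_{y\in Y_r}n_y\le nR^{O(1)}.\tag{3.3}$$

Grid points are indexed by $O(\ell)$ bits. Data attached to them can therefore be stored sparsely and retrieved quickly.

**Lemma 3.4 (Evaluation).** *There is a constant $C_1\ge1$ with the following properties.*

1. *For $\rho\ge s/R^2$, one can compute in time $nR^{O(1)}$ a number $\widehat E_{u,v}(g;B(x,\rho))$ such that*
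$$E_{u,v}(g;B(x,\rho))\le\widehat E_{u,v}(g;B(x,\rho))\le C_1E_{u,v}\big(g;B(x,\rho+s/R^3)\big).$$
2. *Fix $x,r,\tau,\lambda$. After preprocessing in time $nR^{O(1)}$, any pair $(g,y)\in G\times Y_r$ can be checked in time $(1+n_y)R^{O(1)}$. The check accepts all $\lambda$-matches from $(f,x)$ to $(h,y)$, and it accepts only $2C_1\lambda$-matches.*

*Proof.* Tile space by cubes of side $b=s/R^4$. For a cube $Q$ with center $z$, let $J_Q$ be the vector of Taylor coefficients, up to degree $k$, of $w\mapsto(u-v\circ g)(z+bw)$. By (3.2) and the equivalence of norms on polynomials of degree at most $k$, the integral $\int_Q(|u-v\circ g|+\zeta)$ is within a constant factor of $b^d(|J_Q|+\zeta)$. We may therefore take

$$\widehat E_{u,v}(g;B)=C\Big(\zeta|B|+b^d\sum_{Q\cap B\ne\emptyset}|J_Q|\Big).$$

Each atom contributes to only $R^{O(1)}$ of the vectors $J_Q$. This proves part 1.

For part 2, put $B=B(x,2r-(\lambda+1)a)$. Accept if $|gx-y|\le\lambda a$ and $\widehat E_{f,h}(g;B)\le C_1\lambda\tau$. Correctness follows from part 1. During preprocessing, compute the vectors $J_Q$ and the sum of their norms with $h$ replaced by zero. Also list the atoms counted by each $n_y$. Once $|gx-y|\le\lambda a$ has been verified, only these $n_y$ atoms can affect the sum, and we correct the terms to which they contribute. ∎

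### 3.3. From small windows to large windows

Call $g\in G$ *good* for $(x,r,\tau)$ if $E_{f,h}(g;B(x,3r))\le\tau$.

**Definition 3.5 (Table).** A *table* for $(x,r,\tau)$ is a data structure that quickly returns, for each $y\in Y_r$, a set $U(y)\subset G$ of size $R^{O(1)}$.

- It has *loss* $\Lambda$ if every element of $U(y)$ is a $\Lambda$-match from $(f,x)$ to $(h,y)$ at level $(r,\tau)$.
- It is *complete* if every good $g$ with $|gx-y|\le a$ belongs to $\langle U(y)\rangle$.

**Proposition 3.6.** *Let $r$ be admissible, $|x|\le12-6r$ and $\tau>0$. A randomized procedure builds a table for $(x,r,\tau)$ in time $nR^{O(1)}$. The table always has loss $\ell^C$, and it is complete with probability at least $1-\ell^C\xi$.*

*Proof.* We use induction on the radius.

**Step 1: the smallest radius.** Suppose that $r\le s/R$, and put $B=B(x,3r)$. Let $P$ and $P_y$ be the Taylor polynomials of degree $k$ of $f$ at $x$ and of $h$ at $y$. By (3.3), all the nonzero $P_y$ can be computed in time $nR^{O(1)}$. Consider

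$$X=\Big\{g\in G:\ |gx-y|\le a,\quad |B|\big(\max_B|P-P_y\circ g|+\zeta\big)\le C\tau\Big\}.$$

By (3.2) and the equivalence of norms, for a suitable $C$ this set contains every good $g$ with $|gx-y|\le a$. For the same reasons, its elements are matches with a constant parameter. The set is semialgebraic of bounded complexity, so Lemma 2.3 provides $U(y)$. The table is complete and, by Lemma 3.3, has constant loss.

From now on let $r>s/R$. Put $r'=r/R$ and $a'=r'/R$, and let $\Lambda'=\ell^C$ be the loss at radius $r'$. For each $y$, let $U_0(y)$ be the generators given by Lemma 2.3 for the set $\{g\in G:|gx-y|\le a\}$. They satisfy $|ux-y|\le Ca$.

**Step 2: unoccupied points.** If $y$ is unoccupied, then $h$ vanishes on $B(y,4r)$. Hence $E_{f,h}(u;B(x,2r))$ has the same value for all $u$ with $|ux-y|\le Ca$. If a good $g$ with $|gx-y|\le a$ exists, all elements of $U_0(y)$ are therefore $C$-matches. We let $U(y)$ consist of the elements of $U_0(y)$ accepted by Lemma 3.4(2) with $\lambda=C$. This entry is computed quickly on demand.

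**Step 3: choosing subwindows.** Choose a grid $\mathcal N$ of $R^{O(1)}$ points with two properties. The balls $B(p,r')$, $p\in\mathcal N$, cover $B(x,2r)$. The balls $B(p,3r')$ lie in $B(x,3r)$, and each point belongs to at most a constant number $C_2\ge1$ of them.

For each occupied $y$, let $\Gamma(y)$ consist of the maps $p\mapsto y'+A(p-x)$. Here $y'$ ranges over an $(a'/4)$-net of $B(y,a)$, and $A$ ranges over an $a'/(12r)$-net of $G$. Thus $|\Gamma(y)|\le R^{O(1)}$. For $\gamma\in\Gamma(y)$, let $\gamma[p]$ be a point of $Y_{r'}$ nearest to $\gamma(p)$. Whenever $|gx-y|\le a$, some $\gamma\in\Gamma(y)$ satisfies

$$|gp-\gamma[p]|\le a'\qquad\text{for all }p\in\mathcal N.\tag{3.4}$$

Choose an integer $q\le C\ell$ such that $2^{-q}\le\xi$ and every $\xi$-separated subset of $G$ has fewer than $2^q$ elements. Two further parameters, $M$ and $K$, are fixed in (3.6).

A *run* maintains a list of *tests* $(p_1,t_1),\dots,(p_m,t_m)$, which is initially empty. For each test it holds a recursively built table $U_i$ for $(p_i,r',t_i)$. The run repeats the following round.

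- **(a)** For every occupied $y$ and every $\gamma\in\Gamma(y)$, apply Proposition 2.5 to the sets $U_0(y),U_1(\gamma[p_1]),\dots,U_m(\gamma[p_m])$. Call the result $Z(y,\gamma)$.
- **(b)** Thin the union of all the sets $Z(y,\gamma)^{-1}Z(y,\gamma)$ to a single small set $W$.
- **(c)** For $w\in W$, compute $e_p(w)=\widehat E_{f,f}(w;B(p,r'))$ for all $p\in\mathcal N$, and put $e(w)=\sum_pe_p(w)$. If $e(w)\le K\tau$ for every $w\in W$, stop.
- **(d)** Otherwise choose $w_{m+1}\in W$ with $e(w_{m+1})>K\tau$. Draw $p_{m+1}=p$ with probability $e_p(w_{m+1})/e(w_{m+1})$. Set $t_{m+1}=e_p(w_{m+1})/M$, append this test, and build its table.

Suppose that $m\le q$. By Proposition 2.5 and Lemma 3.3, the elements of $Z(y,\gamma)$ are $\ell^C\Lambda'$-matches from $(f,p_i)$ to $(h,\gamma[p_i])$ at level $(r',t_i)$. They also send $x$ to within $\ell^Ca$ of $y$. Applying Lemma 3.3 again, we find $\lambda=\ell^C\Lambda'$, independent of $M$ and $K$, such that every $w\in W$ satisfies

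$$\begin{gathered}|wx-x|\le\lambda a,\quad\text{and for each }i\le m,\\ w\text{ is a }\lambda\text{-match from }(f,p_i)\text{ to itself at level }(r',t_i).\end{gathered}\tag{3.5}$$

These conditions no longer involve $y$ or $\gamma$. This is why one list of tests can serve all windows of $\nu$. We set

$$M=9C_1q\lambda,\qquad K=8C_2qM.\tag{3.6}$$

**Step 4: a run stops with at most $q$ tests.** Suppose not. Then the run produces $w_1,\dots,w_{q+1}$. Two of the $2^q$ products $w_1^{b_1}\cdots w_q^{b_q}$, with $b_i\in\{0,1\}$, are within distance $\xi$ of each other. Let $i$ be the first index at which their exponents differ.

After cancelling the common prefix, we find that $w_i$ is within $\xi$ of a product of at most $2q-2$ factors $w_j^{\pm1}$ with $j>i$. Append $w_{q+1}w_{q+1}^{-1}$, so that the product is nonempty. Each $w_j$ with $j>i$ satisfies (3.5) for the $i$th test. By Lemma 3.3, $w_i$ is then an $8q\lambda$-match from $(f,p_i)$ to itself at level $(r',t_i)$. Lemma 3.4(1) gives

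$$Mt_i=e_{p_i}(w_i)\le C_1E_{f,f}\big(w_i;B(p_i,3r'/2)\big)\le8C_1q\lambda\,t_i .$$

Since $t_i>0$, this contradicts (3.6). The argument uses only the loss of the smaller tables, so it holds whether or not they are complete.

**Step 5: good motions pass the tests.** Fix $g'\in G$ with $E_{f,h}(g';B(x,3r))\le2\tau$. Put $E_p=E_{f,h}(g';B(p,3r'))$, so that $\sum_pE_p\le2C_2\tau$. Say that a test $(p,t)$ *rejects* $g'$ if $E_p>t/2$. Given the past, a test drawn from $w$ rejects $g'$ with probability at most

$$\sum_{p\in\mathcal N}\frac{e_p(w)}{e(w)}\cdot\frac{2ME_p}{e_p(w)}\le\frac{4C_2M}{K}=\frac1{2q}.$$

By Step 4, with probability at least $1/2$ no test of the run rejects $g'$.

We perform $2q$ independent runs and take a union bound over the points $g'$ of a fixed maximal $\xi$-separated subset of $G$. With probability at least $1-2^q2^{-2q}\ge1-\xi$, every such $g'$ with error at most $2\tau$ passes all tests of some run. Every good $g$ is within $\xi$ of one of these points. Using (3.1) in both directions, we obtain on this event:

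$$\begin{gathered}\text{every }g\text{ that is good for }(x,r,\tau)\\ \text{is good for all triples }(p_i,r',t_i)\text{ of some run.}\end{gathered}\tag{3.7}$$

**Step 6: the entries at occupied points.** For an occupied $y$, collect the final sets $Z(y,\gamma)$ over all $\gamma\in\Gamma(y)$ and all runs. Let $U(y)$ consist of those elements that are accepted by Lemma 3.4(2) with parameter $C_3K$, where $C_3$ is a sufficiently large constant. The loss is then at most $2C_1C_3K\le\ell^C$.

Assume that (3.7) holds and that the smaller tables are complete. Let $g$ be good, with $|gx-y|\le a$. Choose a run as in (3.7) and a map $\gamma$ as in (3.4), and let $Z=Z(y,\gamma)$ and $W$ be the final sets of that run. Proposition 2.5 gives $g\in\langle Z\rangle$. It remains to show that every $z\in Z$ is accepted.

Since the run stopped, every $w\in W$ satisfies

$$E_{f,f}(w;B(x,2r))\le e(w)\le K\tau .$$

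Together with (3.5), this says that $w$ is a $K$-match from $(f,x)$ to itself at level $(r,\tau)$. Left multiplication carries words to words, so

$$z^{-1}g\in\langle z^{-1}Z\rangle\subset\langle W\rangle_C .$$

Hence $z^{-1}g$ is a $CK$-match from $(f,x)$ to itself. As $g$ is a $1$-match from $(f,x)$ to $(h,y)$, the element $z=g\,(z^{-1}g)^{-1}$ is a $C_3K$-match and is accepted. Thus the table is complete.

**Step 7: running time.** Apart from recursive calls, each round takes time $nR^{O(1)}$. For parts (a) and (b) this follows from (3.3), and for part (c) from the fact that $W$ is small. The checks in Step 6 take total time $\sum_yn_yR^{O(1)}\le nR^{O(1)}$. Each entry is contained in a union of $2q|\Gamma(y)|$ small sets, so the exponent in its size does not grow along the recursion.

Each table calls for at most $2q^2$ smaller tables, and the depth is at most $k$. Hence at most $\ell^C$ tables are built in total. This gives the running time. A union bound over their events (3.7) gives the probability of completeness. ∎

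*Proof of Theorem 1.5.* Let $g_*$ be a minimizer. For $\delta=\eta,2\eta,4\eta,\dots$, up to the first value exceeding $2$, proceed as follows. For each $s\in\mathcal S$, build a table for $(0,2,\tau_s)$, where $\tau_s=C_4s^{d-1}\delta$. Apply Proposition 2.5 to the entries of these tables at $y=0$, and call the result $Z_\delta$. Return an element of the first nonempty $Z_\delta$, or the identity if all are empty.

With probability at least $1-\ell^C\xi\ge1-\eta$, all the tables are complete. Suppose this is so, and let $\delta\ge\max\{\mathbb W_1^G(\mu,\nu),\eta\}$. Since $\zeta\le Cs^{d-1}\eta$, Lemma 3.1 gives

$$E_{f_s,h_s}(g_*;B(0,6))\le s^{d-1}\Delta_s(g_*)+C\zeta\le\tau_s,$$

provided that the constant $C_4$ is large enough. Thus $g_*\in\langle Z_\delta\rangle$, and $Z_\delta$ is nonempty. The output $g$ therefore comes from some $\delta\le2\max\{\mathbb W_1^G(\mu,\nu),\eta\}$.

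For every $s$, Proposition 2.5 and Lemma 3.3 show that $g$ is an $\ell^C$-match at level $(2,\tau_s)$. The corresponding ball contains the supports of $f_s$ and $h_s\circ g$, so $\Delta_s(g)\le\ell^C\delta$. By Lemma 3.1,

$$\mathbb W_1(g_\#\mu,\nu)\le\ell^C\big(\mathbb W_1^G(\mu,\nu)+\eta\big).$$

The running time is $nR^{c}=n\eta^{-(d+5)c/k}$, where $c$ depends only on $d$. Choose $k$ so that $(d+5)c/k\le\varepsilon/2$. Finally, run the algorithm with $\min\{\eta^2,\eta_0\}$ in place of $\eta$, where $\eta_0$ is a sufficiently small constant. This makes the additive error at most $\eta$. ∎

*Proof of Corollary 1.6.* All points have norm at most $D=\sqrt d\,n^B$. Suppose that $\mathbb W_1(g_\#\mu,\nu)<1/(2Dn)$. Then an optimal bijection moves each point by less than $1/(2D)$. Corresponding inner products differ by less than one and, being integers, coincide. The bijection therefore extends to an orthogonal map. It follows that the optimal value is either zero or at least $1/(2Dn)$.

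Rescale and apply Theorem 1.5, with a sufficiently small exponent, so that the additive error is $1/(4Dn)$ in the original units. If the optimal value is positive, it absorbs this error. If it is zero, rounding the transformed points to $\mathbb Z^d$ recovers a bijection as above, and linear algebra gives an exact alignment. We attempt this rounding in every case and keep the result when it is exact. ∎

## 4. A lower bound

Consider 3-CNF formulas with $m$ variables and $M\le8m^3$ clauses. The Exponential Time Hypothesis (ETH) [18] states that, for some $\sigma>0$, satisfiability cannot be decided in time $O(2^{\sigma m})$. Gap-ETH [15, 23] states that, for some $\sigma,\beta_0>0$, the same holds for distinguishing satisfiable formulas from those in which every assignment violates at least $\beta_0M$ clauses. We use both hypotheses for randomized algorithms in the usual discrete model.

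*Proof of Theorem 1.7.* We encode assignments by rotations of $3b$ orthogonal planes, where $b=\lfloor d/6\rfloor$.

**Step 1: three copies.** Make three copies of the variables. A *constraint* selects one variable from each copy and forbids one of the eight truth patterns. For each clause, introduce one constraint that expresses it, taking its $j$th literal from the $j$th copy. For each of its three variables, also introduce six constraints that force the copies to agree.

There are $19M$ constraints, counted with repetition. If the formula is satisfiable, so are the constraints. If every assignment violates at least $v$ clauses, then every assignment of the copies violates at least $v$ constraints.

**Step 2: shifts.** Divide each copy into $b$ blocks of at most $l=\lceil m/b\rceil$ variables, and put $N=4^l$. An element of $\mathbb Z_N$ assigns values to a block: the $j$th variable is true when the $j$th digit in base four is $2$ or $3$.

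A constraint $c$ involves three distinct blocks. For $z\in\mathbb Z_N^3$, let $\alpha_c(z)$ be the indicator that its three relevant digits are zero, and let $\beta_c(z)$ be the indicator that $z$ violates $c$. These functions have means $1/64$ and $1/8$. For $\theta\in\mathbb Z_N^{3b}$, let $\theta_c$ be its restriction to the blocks of $c$, and define

$$S(\theta)=N^{-3}\sum_c\sum_z\alpha_c(z)\,\beta_c(z+\theta_c).$$

If the formula is satisfiable, encode a solution in $\theta$ using the digits $0$ and $2$. When $\alpha_c(z)=1$, the relevant digits of $z+\theta_c$ exceed those of $\theta_c$ by at most a carry. Their truth values are unchanged, so $S(\theta)=0$.

Now let $\theta$ be arbitrary. Give each variable the more likely of its two values in $z+\theta$, where $z$ is uniform subject to that variable's digit being zero. The three blocks of a constraint are independent, so each constraint violated by this assignment contributes at least $\frac1{64}\cdot\frac18$ to $S(\theta)$. Thus $S(\theta)\ge v/512$.

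**Step 3: point sets.** Regard $\mathbb C^{3b}$ as a subspace of $\mathbb R^d$, and let $\omega^x=e^{2\pi ix/N}$. We use the following families of unit vectors:

- for each block $j$, the two *anchor* families $\{\omega^ze_j\}$ and $\{\omega^{z+1/4}e_j\}$, where $z\in\mathbb Z_N$;
- for each constraint $c$, with blocks $j_1,j_2,j_3$, the family of vectors $u_c(z)=3^{-1/2}\sum_{r=1}^3\omega^{z_r}e_{j_r}$, where $z\in\mathbb Z_N^3$.

There are $n=6bN+19MN^3$ vectors in total. Give the families distinct radii $1,2,3,\dots$, and put $t=n^{-10}$. The anchors are placed at their radii in both measures. If the family of $c$ has radius $\rho_c$, then $\mu$ and $\nu$ contain, respectively, the points

$$\big(\rho_c+t\alpha_c(z)\big)u_c(z)\qquad\text{and}\qquad\big(\rho_c+t(1-\beta_c(z))\big)u_c(z).$$

All weights equal $1/n$.

Let $g_\theta=\operatorname{diag}(\omega^{\theta_j})$, extended by the identity, and match the points of each family by the shift $\theta$. For $\alpha,\beta\in\{0,1\}$ we have $|\alpha-(1-\beta)|^p=1-\alpha-\beta+2\alpha\beta$. The $p$th power of the resulting cost is therefore

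$$\frac{t^pN^3}{n}\Big(\frac{55}{64}\cdot19M+2S(\theta)\Big).\tag{4.1}$$

We claim that the minimum of (4.1) equals $\mathbb W_p^G(\mu,\nu)^p$ when $n$ is large. The optimal value is at most $t$, so an optimal matrix $g$ and bijection move every point by at most $nt$. The radii force the bijection to preserve each family.

Thus $ge_j$ is within $nt$ of some $\omega^{\theta_j}e_j$. Since $g$ preserves distances, $g(\omega^{1/4}e_j)$ must then be within $nt$ of $\omega^{\theta_j+1/4}e_j$. The vectors $e_j$ and $\omega^{1/4}e_j$ span their plane and make the angle $\pi/(2N)$. Hence $g$ and $g_\theta$ differ by $O(Nnt)$ on unit vectors of $\mathbb C^{3b}$.

Distinct directions in a family are $\Omega(1/N)$ apart, so the bijection is the shift by $\theta$. The distance between two matched points is at least the difference of their norms. The cost is therefore at least (4.1), which proves the claim.

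**Step 4: conclusion.** By (4.1), the values of $(\mathbb W_p^G)^p$ in the two cases differ by a factor of at least $1+v/(5000M)$. The value in the satisfiable case is known explicitly. Rounding the coordinates to precision $n^{-20}$ has a negligible effect on this gap. The cost of any proposed alignment can be evaluated to the required accuracy by solving one assignment problem, in time $n^{3+o(1)}$.

For fixed $d$ we have $n\le\mathrm{poly}(m)\,2^{6m/b}$ and $d\le12b$. Hence

$$n^{cd}\le\mathrm{poly}(m)\,2^{72cm}.$$

Take $c<\sigma/72$ and $d>4/c$. For part 1 we use $v=1$, so that $1/\gamma$ need only be polynomial in $m$. For part 2 we use $v=\beta_0M$, so that a constant $\gamma_0$, independent of $d$, suffices. In each case the assumed algorithm would contradict the hypothesis. ∎
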